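\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{informal}[thm]{Informal Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title{Which Types are Orbifolds?\\ A Representability Theorem for Differentiable Stacks}
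\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A differentiable stack is defined by the existence of an atlas, but the stacks met in practice come as types of objects and their families, with no atlas given. In algebraic geometry, Artin's criteria decide when an atlas exists. We prove such a criterion in smooth geometry. A truncated object of the Cahiers $\infty$-topos is a higher differentiable stack if and only if it is weakly microlinear, has finite-dimensional tangent spaces, satisfies the principle of constancy, has a curve along each tangent vector, and admits local extensions from normal crossings. Nothing is assumed about the diagonal.

As a consequence, we determine exactly which orbifolds in the synthetic sense of Myers are orbifolds in the classical sense. We also show that differentiable stacks are closed under retracts, and we reduce to a linear condition the differentiability of stabilizers and quotients for actions of diffeomorphism groups on higher stacks. An appendix shows that the axioms under which the synthetic definition was first stated are inconsistent, which is why we work in a model.
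\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{When does a smooth type have an atlas?}

A smooth stack can be handed to us in two ways. We may be given an atlas, that is, a Lie groupoid or a higher analogue of one. Or we may be told what its points are and how they vary in families. Moduli problems arrive in the second way, and so do the types of homotopy type theory. Passing from the first description to the second is formal. This paper is about the way back.

\begin{informal}
A smooth type has an atlas exactly when it is finite-dimensional to first order, its paths are controlled by their derivatives, and nothing obstructs the extension of its families.
\end{informal}

Myers \cite{Myers} proposed an atlas-free definition of an orbifold, as a microlinear type with properly finite types of identifications. He justified it by arguing that proper \'etale groupoids present such types. The converse is false: $\Rb^{\Nb}$ and the formal disc are microlinear sets. So one wants to know what has to be added. More generally, one wants an intrinsic description of all the types that have a smooth atlas, as the theorems of Artin \cite{Artin} and Lurie \cite{DAG} provide in algebraic geometry.

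We give such a description in the Cahiers $\infty$-topos $\Hb$, one of the two models intended in \cite{Myers}. Consider the following conditions on an object $X$, which are made precise in Section~\ref{sec:conditions}.
\begin{itemize}
\item[(M)] \emph{Weak microlinearity.} $X$ turns gluings of infinitesimal varieties along closed embeddings into pullbacks.
\item[(F)] \emph{Finite dimension.} The tangent spaces of $X$ are, locally in families, bounded complexes of finite free modules.
\item[(C)] \emph{Constancy.} The type of paths in $X$ equipped with an identification of their derivative with $0$ is equivalent to $X$.
\item[(E1)] \emph{Extension of vectors.} Each tangent vector at a point of $X$ is the velocity of a curve.
\item[(E2)] \emph{Extension from crossings.} Each map to $X$ from the union of the coordinate hyperplanes in $\Rb^m$ extends to a neighborhood of the origin.
\end{itemize}

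\begin{thm}[Representability]\label{thm:main}
Let $X \in \Hb$ be $k$-truncated, with $0 \le k < \infty$. Then $X$ is a differentiable stack if and only if it satisfies \emph{(M)}, \emph{(F)}, \emph{(C)}, \emph{(E1)} and \emph{(E2)}. In that case, every map from an open subset of a Euclidean space to $X$ which is surjective on $\pi_0$ of tangent spaces is a $k$-submersion, and these maps form an atlas.
\end{thm}

Here ``differentiable stack'' includes the higher stacks (Definition~\ref{defn:differentiable}). The first three conditions can be read as statements of homotopy type theory about $X$. The last two concern only maps without parameters. None mentions an atlas or the diagonal of $X$.

\subsection{Artin's criteria and the homotopy method}

Artin builds a formal chart by Schlessinger's method \cite{Schlessinger}, assumes that it is effective, and approximates it. This plan breaks down for smooth functions, which are not determined by their Taylor series. Section~\ref{sec:sharp} contains a microlinear set with a tangent line bundle, in which every formal family extends to a smooth one, and which has no atlas.

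The representability theorems available outside algebraic geometry avoid this difficulty by assumption. Those of Porta and Yu \cite{PortaYu} in analytic geometry, and of Savage \cite{Savage1,Savage2} in a setting that includes smooth geometry, show that a derived stack with good deformation theory is geometric \emph{if its underived truncation is}. Pardon \cite{Pardon} and Steffens \cite{Steffens} prove representability for elliptic equations using nonlinear Fredholm theory. Carchedi \cite{Carchedi} characterizes \'etale stacks as those prolonged from the site of local diffeomorphisms, which is a categorical condition. We know of no earlier criterion that produces a smooth atlas from infinitesimal and extension properties alone, even for $0$-truncated objects.

We replace approximation by the homotopy method of Moser \cite{Moser} and Mather \cite{Mather}. Suppose that we want to lift a family in $X$ through a candidate chart $f : U \to X$. Condition (E2) puts the family and the chart inside one larger family. Condition (F) provides a vector field along which this larger family has derivative zero. Condition (C) says that the family is then constant along the flow, and following the flow gives the lift. We carry this out relative to the boundary of a crossing (Proposition~\ref{prop:homotopy}). The relative form shows that $U \times_X U$ inherits all five conditions, so that we can induct on $k$.

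Condition (M) is a form of Schlessinger's gluing condition; see \cite{BMNS} for such conditions in derived differential geometry. Condition (C) asks of $X$ what the Principle of Constancy asks of $\Rb$. For $m = 2$, condition (E2) is essentially the weak filteredness of Christensen and Wu \cite{CW}.

\subsection{Orbifolds, symmetry groups and moduli}

Theorem~\ref{thm:orbifold} supplies the missing converse for orbifolds. The stacks of proper \'etale Lie groupoids are exactly the microlinear types which satisfy (F), (C), (E1) and (E2), and whose types of identifications are finite sums of equations. None of these four conditions can be dropped from Theorem~\ref{thm:main}, even for microlinear sets (Proposition~\ref{prop:sharp}).

In Section~\ref{sec:applications} we show that a retract of a differentiable stack is differentiable. We then let the diffeomorphism group of a closed manifold act on a higher stack. Under mild hypotheses, a stabilizer or a quotient is differentiable as soon as its linearization is finite-dimensional. The proof uses no inverse function theorem in infinite dimensions.

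All of our arguments take place in $\Hb$. In Appendix~\ref{sec:appendix} we show that the axioms listed in \cite{Myers} contradict one another, so we do not use any theorem derived from them.

\subsection{Notation and terminology}

A \emph{domain} is an open subset of some $\Rb^n$. An \emph{infinitesimal variety} is $V = \Spec W$ for a Weil algebra $W$ over $\Rb$. We write $V \subseteq V'$ for a closed embedding, dual to a surjection of Weil algebras. The first-order neighborhood of $0$ in $\Rb^r$ is $\Db(r)$, and $\Db = \Db(1)$.

A \emph{test object} is a product $B = O \times V$ with $O$ a domain. Its ring of functions is $\Oa(B) = C^\infty(O) \otimes W$, and maps of test objects are dual to maps of $C^\infty$-rings. Its points and open subsets are those of $O$. A \emph{thickening} is an inclusion $O \times V \subseteq O \times V'$.

The \emph{Cahiers $\infty$-topos} $\Hb$ consists of the sheaves of spaces on test objects for the topology of open covers \cite{Dubuc,Schreiber}. We call its objects \emph{stacks} or \emph{types}, its $0$-truncated objects \emph{sets}, and its effective epimorphisms \emph{surjections}. A \emph{point} of $X$ is a map $\ast \to X$. Manifolds are objects of $\Hb$. They need not be Hausdorff or second countable.

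For a point $p$ of a test object $T$ and a subobject $Z \subseteq T$, the space of \emph{germs} is
\[
X(Z)_p = \colim_{T' \ni p} \Map(Z \cap T', X),
\]
where $T'$ runs over open neighborhoods of $p$. This preserves finite limits in $X$, and it turns a union of two subobjects into a pullback over their intersection. The stalks $X(T)_p$ detect equivalences between truncated stacks. A map $Y \to X$ \emph{lifts locally} against $Z \subseteq Z'$ at $p$ if
\[
Y(Z')_p \to Y(Z)_p \times_{X(Z)_p} X(Z')_p
\]
is surjective on components.

\section{Five Conditions on a Stack}\label{sec:conditions}

In this section we recall what a differentiable stack is. We then state the five conditions and prove the elementary facts about them that we will need.

\subsection{Differentiable stacks}

The following is the smooth version of Simpson's inductive definition \cite{Simpson}.

\begin{defn}\label{defn:differentiable}
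A \emph{$(-1)$-submersion} is an open embedding, that is, a map whose pullback to any test object is the inclusion of an open subset.

For $n \ge 0$, a map $Y \to X$ is an \emph{$n$-submersion} if, for every test object $B \to X$, there is a jointly surjective family of $(n-1)$-submersions $Q \to Y \times_X B$ in which each $Q$ is, over $B$, an open subset of some $B \times \Rb^e$. We call these $Q$ \emph{charts}.

A stack is \emph{differentiable of level $n$} if it has an \emph{atlas}: a jointly surjective family of $(n-1)$-submersions from domains. It is \emph{differentiable} if it has some level $n \ge 0$.
\end{defn}

\begin{rmk}\label{rmk:level}
Submersions are stable under pullback, and under following by an open embedding. An open embedding is a $0$-submersion. If $X$ has level $n$, then $X \to \ast$ is an $n$-submersion. If $U$ and $U'$ belong to an atlas of level $n$, then $U \times_X U'$ is a domain for $n = 0$, and has level $n-1$ for $n \ge 1$. By induction, a stack of level $n$ is $n$-truncated.

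Level $0$ gives the manifolds. Level $1$ gives the stacks of Lie groupoids, the groupoid being the \v{C}ech nerve of an atlas. A $k$-truncated stack may need level $k+1$, as the set $\Rb/\mathbb{Q}$ shows.
\end{rmk}

\subsection{Tangent modules}

\begin{defn}
A stack $X$ satisfies (M) if, for all closed embeddings $V_1 \subseteq V_2$ and $V_1 \subseteq V_3$, with $V_4 = \Spec(W_2 \times_{W_1} W_3)$, the map
\[
X^{V_4} \to X^{V_2} \times_{X^{V_1}} X^{V_3}
\]
is an equivalence. It is \emph{microlinear} if this holds for every pullback square of Weil algebras.
\end{defn}

For $x : B \to X$, let $T_xX$ be the pullback of $X^{\Db} \to X$ along $x$. It is a stack over $B$. If $X$ satisfies (M), then $T_xX$ is a module, by the construction of \cite[\S4.2]{Myers}. Namely, the fiber of $X^{\Db(r)} \to X$ over $x$ is contravariantly functorial in the free module $\Oa^r$, and (M) says that this functor turns sums into products. Thus $T_xX$ is a sheaf of connective $\Oa$-modules on the test objects over $B$. A map $f$ of such stacks induces a linear map $df$ of tangent modules. When $x$ is a point, we write $\pi_0 T_xX$ for the real vector space of components of the global sections.

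\begin{defn}
A module over $B$ is \emph{finite-dimensional} if, locally on $B$, it is equivalent to a bounded complex of finite free modules in homological degrees $\ge 0$. A stack $X$ satisfying (M) satisfies (F) if every $T_xX$ is finite-dimensional.
\end{defn}

The sheaf $\Oa$ has no higher cohomology on test objects. So sections of such complexes, and maps between them, are computed by the corresponding complexes of $\Oa(B)$-modules.

\begin{lem}\label{lem:linear}
Let $\varphi : E \to E'$ be a map of connective modules over $B$, with fiber $K$.
\begin{enumerate}
\item Suppose that $E$ and $E'$ are finite-dimensional. If $\varphi$ is surjective on $\pi_0$ at a point $b$, then near $b$ it is surjective and $K$ is finite-dimensional. If $\varphi$ is an equivalence at $b$, then it is one near $b$.
\item If $\varphi$ is surjective and $K$ and $E$ are finite-dimensional, then so is $E'$.
\item A retract of a finite-dimensional module is finite-dimensional.
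\end{enumerate}
\end{lem}
\begin{proof}
In (1), the fiber of $\varphi$ in chain complexes ends with $E_0 \oplus E'_1 \to E'_0$. This map is onto at $b$, so it splits near $b$, and we may replace it by its kernel. If the complex is exact at $b$, we repeat this step until nothing is left. In (2), $E'$ is the cone of $K \to E$. In (3), a retract of a connective perfect complex is connective and perfect. It is therefore a bounded complex of finitely generated projective modules in degrees $\ge 0$, and these modules are locally free.
\end{proof}

\subsection{Constancy}

Let $I$ be an open interval containing $0$. A path $\gamma : I \to X$ has derivative $\gamma'(t) = (\ep \mapsto \gamma(t+\ep))$ in $T_{\gamma(t)}X$, and the zero vector is the constant map. Put
\[
X^I_\nabla = \sum_{\gamma : I \to X}\ \prod_{t : I}\ (\gamma'(t) = 0).
\]
A map $A \to X^I_\nabla$ is a family $G : A \times I \to X$ together with an identification $\nabla : \partial_t G \simeq 0$, which we call a \emph{connection} on $G$. A family pulled back from $A$ has a \emph{trivial} connection.

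\begin{defn}
A stack $X$ satisfies (C) if the inclusion $X \to X^{\Rb}_\nabla$ of constant paths is an equivalence.
\end{defn}

Conditions (M) and (C) hold for domains. They pass to limits and retracts, and from $X$ to any $X^A$.

\begin{lem}\label{lem:constancy}
Let $X$ be a truncated stack.
\begin{enumerate}
\item Suppose that $X$ satisfies (C). Let $A_0 \to A$ be a map of stacks, and let $(G,\nabla)$ be a family with connection on $A \times I$. Any identification over $A_0 \times I$ of $(G,\nabla)$ with the trivial family $G(-,0)$, normalized to be the identity at $t = 0$, extends to such an identification over $A \times I$.
\item $X$ satisfies (C) if and only if, for each point $b$ of each test object $B$, the map
\[
X(B)_b \to \colim_{B' \ni b,\ I \ni 0} X^I_\nabla(B')
\]
is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
A diffeomorphism $I \cong \Rb$ multiplies derivatives by units, so it identifies $X^I_\nabla$ with $X^{\Rb}_\nabla$. Thus (C) says that evaluation at $0$ is an equivalence $X^I_\nabla \to X$. The spaces of lifts of $G(-,0)$ through this map, over $A$ and over $A_0$, are then contractible. This proves (1), and passing to the colimit gives one direction of (2).

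Conversely, families with connection form a sheaf on the topological space $O \times \Rb$ underlying $B \times \Rb$. The condition on germs, translated to every $t$, says that this sheaf is the pullback of the sheaf $X$ on $O$. Pullback of sheaves along $O \times \Rb \to O$ is fully faithful \cite[\S A.2]{HA}, so the two sheaves have the same global sections.
\end{proof}

\begin{lem}\label{lem:vertical}
Let $f : Y \to X$, where $X$ is truncated and satisfies (C). Let $c : I \to Y$ be a curve and $\nabla$ a connection on $fc$. Then $c$ lifts to a curve in the fiber of $f$ over $fc(0)$, with velocity $(c'(0), \nabla_0)$ at $0$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:constancy}(1), with $A = \ast$ and $A_0 = \emptyset$, gives identifications $\theta_t : fc(t) \simeq fc(0)$ which carry $\nabla$ to the trivial connection, with $\theta_0$ the identity. At $t = 0$ this says that $\theta|_{\Db} = \nabla_0$. Take the curve $(c(t), \theta_t)$.
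\end{proof}

\subsection{Crossings}

Let $\partial\Rb^m \subseteq \Rb^m$ be the union, as subobjects in $\Hb$, of the $m$ coordinate hyperplanes. A map out of $\partial \Rb^m$ is a coherent family of maps on the hyperplanes and their intersections. For $m \ge 1$ we call this inclusion a \emph{crossing}. An \emph{arrangement} is a nonempty union of coordinate subspaces of some $\Rb^N$. Germs on these objects are always taken at the origin.

\begin{defn}
A stack $X$ satisfies (E1) if $X \to \ast$ lifts locally against $\Db \subseteq \Rb$. It satisfies (E2) if $X \to \ast$ lifts locally against all crossings.
\end{defn}

\begin{lem}\label{lem:arrangement}
A map which lifts locally against all crossings lifts locally against every inclusion of arrangements.
\end{lem}
\begin{proof}
Add the missing coordinate subspaces one at a time, in order of increasing dimension. Each new subspace $\Rb^m$ has $m \ge 1$ and meets the union of the earlier ones in $\partial\Rb^m$. So each step is a pushout of a crossing.
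\end{proof}

\begin{lem}\label{lem:hadamard}
Let $K$ be a finite-dimensional module near $0 \in \Rb^N$. Every germ of a section of $K$ on an arrangement extends to $\Rb^N$. In particular, germs of functions extend.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:arrangement}, applied to the projection of $K$ to its base, it is enough to extend from $\partial\Rb^m$ to $\Rb^m$. The fiber of this restriction map, taken in chain complexes, is the total fiber of the cube of restrictions to all coordinate subspaces. For $K = \Oa$, Hadamard's lemma, applied in one variable after another, identifies this total fiber with the ideal $(x_1 \cdots x_m)$ in degree $0$. For general $K$ it is therefore $x_1 \cdots x_m K$. This is connective, so the restriction is surjective on $\pi_0$.
\end{proof}

\section{Differentiable Stacks Satisfy the Five Conditions}

We first prove the easier half of Theorem~\ref{thm:main}. The extension conditions come from lifting properties of submersions, and the other three conditions descend along an atlas.

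\subsection{Lifting and descent}

\begin{lem}\label{lem:submersion.lifts}
An $n$-submersion lifts locally against thickenings, against $\Db \subseteq \Rb$, and against crossings.
\end{lem}
\begin{proof}
For $n = -1$ this is clear. Let $n \ge 0$, and let $Z \subseteq T$ be one of the listed inclusions. After pulling back to $T$, we must extend a germ of a section from $Z$ to $T$.

The germ lifts to some chart $Q \subseteq T \times \Rb^e$. In the first two cases this holds because $Z$ is a test object and the charts are jointly surjective. For a crossing, we lift the origin, and then lift along $\{0\} \subseteq \partial\Rb^m$ by induction on $n$ and Lemma~\ref{lem:arrangement}. A section of $Q$ is given by $e$ functions, and these extend from $Z$ to $T$.
\end{proof}

Let $f : U \to X$ be any map, and let $(G,\nabla)$ be a family with connection on $B \times I$. The stack $P = (B \times I) \times_X U$ carries a canonical vector field $w$. Its component in $B \times I$ is $\partial_t$, its component in $U$ is $0$, and their images in $X$ are identified by $\nabla$. A \emph{horizontal section} is a section $\sigma$ of $P \to B \times I$ with an identification $\partial_t\sigma \simeq w \circ \sigma$. Taking components, we see that a horizontal section is the same thing as a lift of $(G,\nabla)$ to a family with connection in $U$.

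\begin{lem}\label{lem:descent}
Let $f_\alpha : U_\alpha \to X$ be a jointly surjective family of maps of truncated stacks, each lifting locally against thickenings.
\begin{enumerate}
\item If all $U_\alpha$ and $U_\alpha \times_X U_\beta$ satisfy (M), then so does $X$.
\item If all $U_\alpha$ and $U_\alpha \times_X U_\beta$ satisfy (C), and every germ of a family with connection in $X$ has a horizontal section for some $f_\alpha$, then $X$ satisfies (C).
\end{enumerate}
\end{lem}
\begin{proof}
In each case we must show that a natural map $\Phi'(X) \to \Phi(X)$ is an equivalence, where $\Phi'$ and $\Phi$ preserve finite limits. In (1) it is the map
\[
X(B \times V_4)_b \to X(B \times V_2)_b \times_{X(B \times V_1)_b} X(B \times V_3)_b,
\]
and in (2) it is the map of Lemma~\ref{lem:constancy}(2).

Each point of $\Phi'(X)$ comes from some $\Phi'(U_\alpha)$, by joint surjectivity. Each point of $\Phi(X)$ comes from some $\Phi(U_\alpha)$. In (2) this is the hypothesis. In (1) we lift over $B \times V_2$, and then lift along the thickening $B \times V_1 \subseteq B \times V_3$. Since $\Phi'(U_\alpha) \simeq \Phi(U_\alpha)$, our map is surjective on components.

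Given $a \in \Phi'(U_\alpha)$ and $a' \in \Phi'(U_\beta)$, the space of paths between their images in $\Phi'(X)$ is the fiber of $\Phi'(U_\alpha \times_X U_\beta)$ over $(a,a')$. The same description holds for $\Phi$. So our map is an equivalence on path spaces.
\end{proof}

\subsection{Necessity}

\begin{thm}\label{thm:necessity}
A differentiable stack satisfies all five conditions.
\end{thm}
\begin{proof}
Let $X$ have level $n$. Conditions (E1) and (E2) follow from Lemma~\ref{lem:submersion.lifts}, applied to $X \to \ast$. For the others we induct on $n$. By Remark~\ref{rmk:level}, we may assume that they hold for the pairwise fiber products of an atlas. Then (M) follows from Lemmas~\ref{lem:submersion.lifts} and~\ref{lem:descent}.

For (C) we need horizontal sections. Given a germ $(G,\nabla)$ at $(b,0)$, choose a member $U$ of the atlas through $G(b,0)$, and a chart $Q \subseteq B \times I \times \Rb^e$ of $P = (B \times I) \times_X U$ with a point over $(b,0)$. Since $Q \to P$ lifts locally against the thickening $Q \subseteq Q \times \Db$, the field $w$ lifts near that point to a vector field $\xi$ on $Q$. This field lies over $\partial_t$. Integrate it, starting from a local section over $B \times \{0\}$. This is an ordinary differential equation with parameters in $B$; infinitesimal parameters are handled by extending the coefficients to real parameters and restricting the solution. The solution maps to a horizontal section of $P$.

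For (F), a map $x : B \to X$ is locally $f \circ u$ for a member $f : U \to X$ of the atlas. The map $df : T_uU \to T_xX$ is surjective by Lemma~\ref{lem:submersion.lifts}. Its fiber is also the fiber of the split surjection $T_{(u,u)}(U \times_X U) \to T_uU$, so it is finite-dimensional by Lemma~\ref{lem:linear}(1). Now apply Lemma~\ref{lem:linear}(2).
\end{proof}

\section{Constructing an Atlas}

Call a truncated stack \emph{admissible} if it satisfies the five conditions. In this section we prove that admissible stacks are differentiable. We construct candidate charts, prove that they have enough lifting properties, and show that their fiber products are again admissible.

\subsection{Versal maps}

\begin{defn}
Let $X$ be admissible. A map $f : U \to X$ from a domain is \emph{versal} if $df : T_uU \to \pi_0 T_{f(u)}X$ is surjective at every point $u$.
\end{defn}

By Lemma~\ref{lem:linear}(1), this is an open condition on $u$. For versal $f$, the map of modules $df$ is surjective and has finite-dimensional fiber.

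\begin{lem}\label{lem:charts}
Let $X$ satisfy (M) and (E2), and let $x$ be a point. The velocities of curves through $x$ form a linear subspace of $\pi_0T_xX$. If $X$ is admissible, there is a versal map $f$ with $f(0) \simeq x$ for which $df : \Rb^d \to \pi_0T_xX$ is bijective.
\end{lem}
\begin{proof}
Curves through $x$ with velocities $v_1, \dots, v_d$ glue to a map on the union of the axes of $\Rb^d$. By Lemma~\ref{lem:arrangement} this extends to a germ $f : \Rb^d \to X$, and $df(e_i) = v_i$. Every linear combination of the $v_i$ is then the velocity of the image of a line. If $X$ is admissible, (F) and (E1) allow us to take the $v_i$ to be a basis. Then $f$ is versal near $0$.
\end{proof}

The next lemma is Schlessinger's argument, with parameters.

\begin{lem}\label{lem:formal}
A versal map $f : U \to X$ lifts locally against thickenings.
\end{lem}
\begin{proof}
We may assume that the thickening is $O \times V \subseteq O \times V'$, where $W' \to W$ has a one-dimensional kernel $\Rb z$. This kernel is killed by the maximal ideal. Writing $\bar a$ for the residue of $a$, we have an isomorphism
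\[
W' \times_W W' \cong W' \times_{\Rb} \Rb[\ep]/(\ep^2), \qquad (a,\, a + \lambda z) \mapsto (a,\, \bar a + \lambda\ep),
\]
which commutes with the first projections. So for any $Y$ satisfying (M) and any $y : O \times V' \to Y$, the fiber of $Y(O \times V') \to Y(O \times V)$ through $y$ is the space of sections of $T_{y|_O}Y$. This is natural in $Y$.

Suppose given $x : O \times V' \to X$ and a lift $g$ over $O \times V$. Extend the coordinates of $g$ to get $g' : O \times V' \to U$. Then $x$ defines a point of the fiber through $fg'$. The map induced by $f$ from the fiber through $g'$ is $df$, which is locally surjective. A local preimage of $x$ is the required lift.
\end{proof}

\subsection{The homotopy method}

The following proposition is the main step.

\begin{prop}\label{prop:homotopy}
Let $X$ be admissible. A versal map $f : U \to X$ lifts locally against crossings.
\end{prop}
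\begin{proof}
Write $(s,t)$ for the coordinates on $\Rb^m = \Rb^{m-1} \times \Rb$. Put $Z = \partial\Rb^{m-1}$, which is empty if $m = 1$, and
\[
A = \partial\Rb^m = (\Rb^{m-1} \times \{0\}) \cup (Z \times \Rb).
\]
We are given germs $x : \Rb^m \to X$ and $g : A \to U$, and an identification $\alpha : fg \simeq x|_A$. We may assume that $U \subseteq \Rb^d$ and $g(0) = 0$. By Lemma~\ref{lem:hadamard}, extend $g$ to a germ $\Rb^m \to U$, still called $g$. We work near the origin of $N = \Rb^m \times U$, and write $\pr : N \to U$ for the projection.

\emph{Step 1: one family containing both $x$ and $f$.} The subobject $A \times U$ meets the graph of $g$ in the graph of $g|_A$. So $\alpha$ glues the map $f \circ \pr$ on $A \times U$ to the map $x$ on the graph. In the coordinates $(s,t,u - g(s,t))$, the union of these two subobjects is the arrangement $(A \times \Rb^d) \cup (\Rb^m \times \{0\})$. By (E2) and Lemma~\ref{lem:arrangement}, we get a germ $G : N \to X$ and identifications
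\[
\beta : f \circ \pr \simeq G|_{A \times U}, \qquad \gamma : G \circ (\id, g) \simeq x,
\]
whose composite over the graph of $g|_A$ is $\alpha$.

\emph{Step 2: a vector field that kills $G$.} Consider the linear map
\[
\varphi : \Oa^d \to T_GX, \qquad v \mapsto dG(v \cdot \partial_u).
\]
Since $0 \in A$, the identification $\beta$ shows that $\varphi$ agrees with $df$ at the origin. By Lemma~\ref{lem:linear}(1), near the origin $\varphi$ is surjective and its fiber $K$ is finite-dimensional.

Let $\mathcal{P}$ be the stack over $N$ of pairs $(v,\eta)$, where $v \in \Oa^d$ and
\[
\eta : dG(\partial_t + v \cdot \partial_u) \simeq 0.
\]
This is the fiber of $\varphi$ over $-dG(\partial_t)$. It has a section near the origin, and translation by that section identifies it with $K$.

Over $Z \times \Rb \times U$, the map $G$ is identified by $\beta$ with $f \circ \pr$, which does not depend on $t$. This gives a section of $\mathcal{P}$ there, with $v = 0$ and $\eta$ the trivial connection. By Lemma~\ref{lem:hadamard}, it extends to a section $(v,\eta)$ near the origin of $N$. If $Z$ is empty, take any section. Put $\xi = \partial_t + v \cdot \partial_u$.

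\emph{Step 3: straightening.} Solve
\[
\partial_t\psi(s,t,u) = v(s,t,\psi(s,t,u)), \qquad \psi(s,0,u) = u,
\]
and put $\Psi(s,t,u) = (s,t,\psi(s,t,u))$. This is a germ of a diffeomorphism of $N$. It is the identity at $t = 0$. It is also the identity on $Z \times \Rb \times U$, where $v$ vanishes. So it is the identity on $A \times U$.

For $\ep \in \Db$ we have $\Psi(s,t+\ep,u) = \Psi(s,t,u) + \ep\,\xi(\Psi(s,t,u))$. Hence $\Psi^*\eta$ is a connection on $G\Psi$ in the direction $t$. Over $Z \times \Rb \times U$, the identification $\beta$ matches it with the trivial connection on $f \circ \pr$.

\emph{Step 4: integration.} Choose a box $S \times I \times U_0$ on which everything is defined. Apply Lemma~\ref{lem:constancy}(1) to $(G\Psi, \Psi^*\eta)$, with the inclusion of parameter stacks $(Z \cap S) \times U_0 \subseteq S \times U_0$. The initial value of the family is identified with $f \circ \pr$ by $\beta$. The identification over $Z \cap S$ is also given by $\beta$, so the two agree at $t = 0$. We obtain an identification
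\[
\theta : f \circ \pr \simeq G\Psi
\]
whose restriction to $A \times U_0$ is $\beta$.

Finally, set $\tilde g = \pr \circ \Psi^{-1} \circ (\id, g)$. Then $\theta$ and $\gamma$ give
\[
f \tilde g \simeq G \circ (\id, g) \simeq x.
\]
Over $A$ we have $\tilde g = g$, and this identification is the composite of $\beta$ and $\gamma$, which is $\alpha$.
\end{proof}

\begin{cor}\label{cor:cover}
Let $X$ be admissible. A versal map lifts locally against the inclusion of a point in any test object. Consequently, any family of versal maps which reaches every point of $X$ is jointly surjective, and a versal monomorphism is an open embedding.
\end{cor}
\begin{proof}
To lift along $\{b\} \subseteq O \subseteq O \times V$, use Proposition~\ref{prop:homotopy} and Lemma~\ref{lem:arrangement}, and then Lemma~\ref{lem:formal}. Joint surjectivity follows. The pullback of a versal monomorphism to a test object is a subobject which contains a neighborhood of each of its points, so it is an open subset.
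\end{proof}

\subsection{Induction on the truncation level}

\begin{prop}\label{prop:inherit}
Let $X$ be admissible, let $f : U \to X$ be versal, and let $U' \to X$ be any map from a domain. Then $P = U \times_X U'$ is admissible, and $P \to U'$ is surjective on tangent spaces.
\end{prop}
\begin{proof}
Truncatedness, (M) and (C) pass to limits. A tangent module of $P$ is the fiber of a surjection $TU \oplus TU' \to TX$, so (F) follows from Lemma~\ref{lem:linear}(1). The surjectivity of $df$ also gives the last assertion.

For (E2), take a germ $\partial\Rb^m \to P$. Extend its component in $U'$ by Lemma~\ref{lem:hadamard}. What remains is a lifting problem for $f$ against a crossing, which is solved by Proposition~\ref{prop:homotopy}.

For (E1), let $p$ be a point of $P$, with components $u$ and $u'$. By Lemma~\ref{lem:charts}, the velocities of curves form a subspace $C \subseteq \pi_0T_pP$. Curves through $u'$ lift to curves through $p$, by Proposition~\ref{prop:homotopy} with $m = 1$. So $C$ surjects onto $T_{u'}U'$, and it suffices to show that $C$ contains the kernel of $\pi_0T_pP \to T_{u'}U'$.

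Let $K$ be the fiber of $df$, a finite-dimensional module over $U$. An element of that kernel comes from a vector $(v_0,\eta_0)$ of $K$ at $u$. By Lemma~\ref{lem:hadamard} it extends to a local section of $K$. This section is a vector field $v$ on $U$ together with $\eta : df(v) \simeq 0$. If $c$ is the integral curve of $v$ through $u$, then $c^*\eta$ is a connection on $fc$. Lemma~\ref{lem:vertical} gives a curve with velocity $(v_0,\eta_0)$ in the fiber of $f$, which is the fiber of $P$ over $u'$.
\end{proof}

\begin{lem}\label{lem:immersed}
Let $P$ be an admissible set with a map to a domain which is injective on the tangent spaces at points. Then $P$ is covered by versal open embeddings. In particular it is a manifold.
\end{lem}
\begin{proof}
At any point of $P$, choose $f : Q \to P$ as in Lemma~\ref{lem:charts}. Its composite with the given map is an immersion at $0$, and so is a monomorphism after shrinking $Q$. As $P$ is a set, $f$ is a monomorphism too. Apply Corollary~\ref{cor:cover}.
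\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:necessity}. For the converse, we show by induction on $k \ge 0$ that a versal map $f : U \to X$ to a $k$-truncated admissible stack is a $k$-submersion. The versal maps are jointly surjective by Lemma~\ref{lem:charts} and Corollary~\ref{cor:cover}, so they then form an atlas of level $k+1$.

Let $U' \to X$ be versal. The stack $P = U \times_X U'$ is admissible by Proposition~\ref{prop:inherit}. We claim that it has a jointly surjective family of versal $(k-1)$-submersions $Q \to P$. If $k = 0$, then $P$ is a subobject of $U \times U'$, and Lemma~\ref{lem:immersed} applies. If $k \ge 1$, then $P \to U \times U'$ has $(k-1)$-truncated fibers, so $P$ is $(k-1)$-truncated and the inductive hypothesis applies. In both cases the claim remains true when each $Q$ is replaced by an open cover.

Each composite $Q \to P \to U'$ is an ordinary submersion of domains. So we may assume that each $Q$ is, over $U'$, an open subset of some $U' \times \Rb^e$.

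Now let $B \to X$ be a map from a test object. By joint surjectivity, $B$ has an open cover by test objects $B_i$ whose maps to $X$ factor through versal maps $U'_i \to X$. The pullbacks $Q \times_{U'_i} B_i$ are open subsets of products $B \times \Rb^e$. They map to $U \times_X B$ by a jointly surjective family of $(k-1)$-submersions. Thus $f$ is a $k$-submersion.
\end{proof}

\section{Orbifolds}

We now return to the synthetic definition of an orbifold. We identify the classical orbifolds among the synthetic ones, and then show by example what each condition excludes.

\subsection{The classical orbifolds among the microlinear types}

Following \cite{MP}, a \emph{classical orbifold} is the stack of an \'etale Lie groupoid $\mathcal G$ for which $\mathcal G_0$ and $\mathcal G_1$ are Hausdorff and $(s,t) : \mathcal G_1 \to \mathcal G_0 \times \mathcal G_0$ is proper. We impose no countability condition.

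\begin{defn}
A type is \emph{closed-finite} if it is merely equivalent to a finite sum $\sum_{i < n}(r_i = 0)$, where each $r_i$ is an element of a Euclidean space.
\end{defn}

Thus $X$ has closed-finite identifications if, for all $x, y : B \to X$, the stack $(x = y)$ over $B$ is, locally on $B$, a finite disjoint union of zero loci of maps to Euclidean spaces. A closed-finite type is a subset of a finite set, so it is properly finite in the sense of \cite{Myers}.

\begin{thm}\label{thm:orbifold}
Let $X \in \Hb$.
\begin{enumerate}
\item $X$ is the stack of an \'etale Lie groupoid if and only if it is $1$-truncated and microlinear, and satisfies \emph{(F)}, \emph{(C)}, \emph{(E1)} and \emph{(E2)}.
\item $X$ is a classical orbifold if and only if it is microlinear with closed-finite identifications, and satisfies \emph{(F)}, \emph{(C)}, \emph{(E1)} and \emph{(E2)}.
\end{enumerate}
\end{thm}
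\begin{proof}
(1) The stack $X$ of an \'etale groupoid is admissible by Theorem~\ref{thm:necessity}. It is microlinear by the descent argument of \cite{Myers}, which in $\Hb$ runs as follows. The pullbacks of $\mathcal G_0 \to X$ to test objects are local homeomorphisms, so $\mathcal G_0^V \simeq \mathcal G_0 \times_X X^V$, naturally in the infinitesimal variety $V$. The comparison map in the definition of microlinearity for $X$ is a map over $X$, and it pulls back along the surjection $\mathcal G_0 \to X$ to the comparison map for the manifold $\mathcal G_0$. The latter is an equivalence.

Conversely, suppose that $X$ satisfies the listed conditions, so that it is admissible. Microlinearity for the square $\Rb = \Rb \times_{\Rb[\ep]/(\ep^2)} \Rb$ gives $X \simeq X \times_{X^{\Db}} X$. So the loop spaces of the modules $T_xX$ are trivial, and these modules are sets. By Lemmas~\ref{lem:charts} and~\ref{lem:linear}(1) and Corollary~\ref{cor:cover}, $X$ is covered by maps from domains which are equivalences on tangent modules. For two such maps, $U \times_X U'$ is an admissible set whose projections are bijective on tangent spaces. By Lemma~\ref{lem:immersed} it is a manifold, and the projections are local diffeomorphisms. The \v{C}ech nerve of the cover is therefore an \'etale Lie groupoid presenting $X$, and its manifold of objects is Hausdorff.

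(2) Let $\mathcal G$ be proper and \'etale. Over a point of $\mathcal G_0 \times \mathcal G_0$ there are finitely many arrows. Choose disjoint open bisections through them, given by local diffeomorphisms $\gamma_i$. By properness, they contain all the arrows over a small neighborhood $N$ of the point. So $\mathcal G_1|_N$ is the disjoint union of the loci $\gamma_i(y) - y' = 0$, written in coordinates. Maps $x, y : B \to X$ lift locally to $\mathcal G_0$, so the identifications are closed-finite.

Conversely, closed-finite identifications are sets, so (1) presents $X$ by an \'etale groupoid with $\mathcal G_0$ Hausdorff. Over small open sets $N \subseteq \mathcal G_0 \times \mathcal G_0$, the manifold $\mathcal G_1$ is a finite disjoint union of manifolds $L$, each representing the zero locus of a map $r : N \to \Rb^e$. Such an $L$ is injectively immersed in $N$, with closed image $r^{-1}(0)$ and with $T_pL = \ker dr_p$.

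Choose components of $r$ whose differentials at $p$ form a basis for the span of all of them. Near $p$ they cut out a submanifold which contains $r^{-1}(0)$ and has dimension $\dim T_pL$. Any neighborhood of $p$ in $L$ thus fills a neighborhood of $p$ in this submanifold, and hence in $r^{-1}(0)$. So $L \to N$ is a closed embedding. It follows that $(s,t)$ is proper and separated, and so $\mathcal G_1$ is Hausdorff.
\end{proof}

\begin{warn}
The Dubuc--Penon compactness used in \cite{Myers} cannot take the place of closed-finiteness. A type $K$ is compact in that sense if $\forall k.\,(A \vee B(k))$ always implies $A \vee \forall k.\, B(k)$. Taking $A = \lVert K \rVert$ and $B$ false shows that $K$ is either inhabited or empty. Since equality in $\Rb$ is not decidable, even the identifications of $\Rb$ are not compact.
\end{warn}

\subsection{Four synthetic orbifolds without an atlas}\label{sec:sharp}

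Let $\widehat{\Db} \subseteq \Rb$ be the formal disc. Its sections over $O \times V$ are the functions that vanish on $O$.

\begin{prop}\label{prop:sharp}
For each of (F), (C), (E1) and (E2), there is a microlinear set which fails that condition and satisfies the other three.
\end{prop}
\begin{proof}
The set $\Rb^{\Nb}$ is microlinear and satisfies (C), being a limit of lines. It satisfies (E1), and it satisfies (E2) because the inclusion--exclusion formula extends all coordinates on a common box. It fails (F).

The set $X = \Rb/\widehat{\Db}$ has sections $C^\infty(O)$ over $O \times V$. Since $X^V = X$ for every $V$, it is microlinear with zero tangent modules, so (F) and (E1) hold. On domains it agrees with $\Rb$, so (E2) holds. Every path has derivative zero, so (C) fails.

The set $\widehat{\Db}$ satisfies $\widehat{\Db}^V = \widehat{\Db} \times_{\Rb} \Rb^V$. So it is microlinear with tangent modules $\Oa$. It inherits (C) from $\Rb$. Every map to it from a domain is zero, so (E2) holds and (E1) fails.

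Finally, let $X = \Rb \sqcup_{\widehat{\Db}} \Rb$ be two lines glued along the formal disc. A germ $O \times V \to X$ factors through one of the lines. If its restriction to $O$ also factors through the other, then that restriction lands in $\widehat{\Db}$, and hence so does the whole germ. Thus each line $\ell$ satisfies $\ell^V = \ell \times_X X^V$. As in the proof of Theorem~\ref{thm:orbifold}(1), $X$ is microlinear, and its tangent modules are locally $\Oa$. Conditions (E1) and (C) can be checked on germs, and hold on each line. But consider the map $\partial\Rb^2 \to X$ which sends the two axes to the two lines. The germ of an extension would factor through one line, which is impossible. So (E2) fails.
\end{proof}

\begin{rmk}
All four sets are orbifolds in the sense of \cite{Myers}, since their identifications are propositions. In the last example, a formal family lies in the formal neighborhood of a point of one line, and so extends to a smooth family by Borel's lemma. Thus the effectivity of formal families, which is what Artin assumes, cannot replace (E2).
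\end{rmk}

\section{Retracts, Symmetry Groups and Moduli}\label{sec:applications}

We close with three uses of the criterion. In none of them do we write down an atlas.

\subsection{Retracts}

\begin{thm}
A retract in $\Hb$ of a differentiable stack is a differentiable stack.
\end{thm}
\begin{proof}
Truncatedness, (M), (C), (E1) and (E2) pass to retracts by their form. Condition (F) does so by Lemma~\ref{lem:linear}(3).
\end{proof}

\subsection{Actions of diffeomorphism groups}

For groups, (E2) is automatic. This is a smooth analogue of Moore's theorem that simplicial groups are Kan complexes.

\begin{lem}\label{lem:groups}
Every higher group $G$ in $\Hb$ satisfies (E2).
\end{lem}
\begin{proof}
Boxes around the origin are diffeomorphic to $\Rb^m$, compatibly with the hyperplanes. So it suffices to show that every map $\partial\Rb^m \to G$ extends to $\Rb^m$. We induct on $m$ for all groups at once. For $m = 0$, the boundary is empty and we use the unit.

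Let $\Lambda$ be the group of paths $\Rb \to G$ that start at the unit. The map $\gamma \mapsto (\gamma(0), \gamma(0)^{-1}\gamma)$ is an equivalence of stacks $G^{\Rb} \simeq G \times \Lambda$. Under it, restriction from $\Rb^m$ to $\partial\Rb^m$ becomes the product of the identity of $\Map(\Rb^{m-1},G)$ with the restriction
\[
\Map(\Rb^{m-1},\Lambda) \to \Map(\partial\Rb^{m-1},\Lambda).
\]
This is surjective on components by induction.
\end{proof}

\begin{thm}\label{thm:diff}
Let $M$ be a closed manifold, and let $\Gamma = \Diff(M)$ be its automorphism group in $\Hb$. Let $\Gamma$ act on a truncated stack $Y$ which satisfies \emph{(M)} and \emph{(C)}.
\begin{enumerate}
\item The stabilizer $G$ of a point $y$ of $Y$ is a differentiable stack if and only if the module $T_1G$ is finite-dimensional.
\item Suppose that $Y$ also satisfies \emph{(E1)} and \emph{(E2)}. Then $Y \sslash \Gamma$ is a differentiable stack if and only if, for every $y : B \to Y$, the cone of the infinitesimal action $T_1\Gamma \to T_yY$ is finite-dimensional.
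\end{enumerate}
\end{thm}
\begin{proof}
The set $\Gamma$ of pairs of mutually inverse maps is a limit of copies of $M^M$. So it satisfies (M) and (C). The module $T_1\Gamma$ consists of the families of vector fields on $M$.

(1) The stabilizer is the fiber of the orbit map $\Gamma \to Y$. So it is truncated and satisfies (M) and (C). It satisfies (E2) by Lemma~\ref{lem:groups}. By translation, (F) is equivalent to the stated condition, and (E1) need only be checked at the unit.

A tangent vector at the unit is a vector field $\xi$ on $M$ with an identification $\eta : \xi \cdot y \simeq 0$. Let $\phi_t$ be the flow of $\xi$. Since $\phi_{t+\ep} = \phi_t\phi_\ep$, the translates $\phi_t \cdot \eta$ form a connection on the path $\phi_t \cdot y$. Lemma~\ref{lem:vertical}, applied to the orbit map, gives a curve in $G$ with velocity $(\xi,\eta)$. Now apply Theorem~\ref{thm:main}.

(2) Put $X = Y \sslash \Gamma$. This is truncated, and $q : Y \to X$ is a $\Gamma$-torsor. A family of diffeomorphisms extends over any thickening. Indeed, embed $M$ in a Euclidean space, extend the coordinate functions, and apply a tubular retraction. The result is invertible because its restriction to the reduced base is. Torsors over test objects are locally trivial, so $q$ lifts locally against thickenings. By Lemma~\ref{lem:groups}, it also lifts locally against crossings.

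It follows that maps $\Db \to X$ and germs $\partial\Rb^m \to X$ lift to $Y$, the latter by Lemma~\ref{lem:arrangement}. So $X$ inherits (E1) and (E2). Since $Y \times_X Y \simeq \Gamma \times Y$, Lemma~\ref{lem:descent} gives (M).

For (C), let $(H,\nabla)$ be a family with connection on $B \times I$. The vector field $w$ on the torsor $(B \times I) \times_X Y$ is transport along $\nabla$, so it is $\Gamma$-equivariant. In a local trivialization, a horizontal section is therefore given by the flow of a time-dependent vector field on $M$, with parameters in $B$. This flow exists because $M$ is closed. So Lemma~\ref{lem:descent} gives (C).

Finally, $T_yY \to T_{qy}X$ is surjective with fiber $T_1\Gamma$. So $T_{qy}X$ is the cone in the statement, and the stated condition is (F). Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
When $Y$ is a space of tensor fields, (1) is the classical fact that a structure with finitely many independent infinitesimal symmetries has a Lie group of symmetries, which goes back to Palais \cite{Palais}. Here $Y$ may be a higher stack of geometric structures, and then the symmetries form a higher Lie group. When $Y$ is the space of complex structures on a surface, (2) reduces the construction of the moduli stack to the linear Fredholm theory of families of $\bar\partial$-operators.
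\end{rmk}

\section{Conclusion}

We asked which types have a smooth atlas, and found five intrinsic conditions which are together necessary and sufficient. Where Artin's proof approximates formal solutions, ours integrates vector fields. The principle of constancy lets us do so inside a stack that is not yet known to have any charts. With closed-finite identifications and full microlinearity, the same conditions describe exactly the classical orbifolds.

The theorem concerns unobstructed stacks in the Cahiers $\infty$-topos. We have not treated the Dubuc $\infty$-topos, nor singular or derived stacks, for which (E1) and (E2) fail and would need a substitute.

\appendix

\section{Tiny Infinitesimals and Real Cohesion}\label{sec:appendix}

In this appendix only, we work in Shulman's crisp type theory \cite{Shulman}, and $\Rb$ denotes the smooth reals. We refer to the axioms in the May 2022 version of \cite{Myers}. Axiom $\Rb\flat$ says that a crisp type $K$ satisfies $\flat K \simeq K$ exactly when $K \to K^{\Rb}$ is an equivalence. Tininess of $\Db$ provides a crisp type $E$ with equivalences
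\[
\flat(Y \to E) \simeq \flat(Y^{\Db} \to \Rb),
\]
natural in the crisp type $Y$.

\begin{thmA}
The following axioms of \cite{Myers} are jointly inconsistent: the crisp law of excluded middle, Axiom $\Rb\flat$, the field axiom (Postulate K), the Kock--Lawvere axiom for Weil algebras (Postulate J), the tininess of $\Db$ (from Postulate W), and the Principle of Constancy.
\end{thmA}

The proof combines two known ideas. One is that the kernel of the universal differential is discrete, as in \cite{Fracture}. The other is the failure of the Poincar\'e lemma on singular spaces, found by Reiffen \cite{Reiffen}.

\begin{proof}
The type $E$ is a set. Indeed, $\flat(Y \to E)$ is a set for every crisp $Y$, and $\flat$ commutes with identifications. Taking $Y = \sum_{e : E}(e = e)$ shows that the tautological loop is trivial.

Let $d, z : \Rb \to E$ be the transposes of the maps $\Rb^{\Db} \to \Rb$ given by $v \mapsto v'(0)$ and $v \mapsto 0$. Put $K = \{a : \Rb \mid d(a) = z(a)\}$. By naturality, a crisp map $g : Y \to \Rb$ lands in $K$ if and only if $(g \circ v)'(0) = 0$ for every $v : \Db \to Y$.

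Apply this to the evaluation map $K^{\Rb} \times \Rb \to \Rb$, with $v(\ep) = (\gamma, t + \ep)$. We find that every $\gamma : \Rb \to K$ has derivative zero, so it is constant by the Principle of Constancy. By Axiom $\Rb\flat$, we have $\flat K \simeq K$. By $\flat$-induction and the crisp law of excluded middle, $K$ has decidable equality.

Now let
\[
h = x^5 + x^2y^2 + y^5, \qquad W = \Rb[x,y]\big/\big((h_x,h_y) + (x,y)^6\big).
\]
This is a Weil algebra, and $h$ is a crisp function on $V = \Spec W$. Since $h_x$ and $h_y$ vanish on $V$, the chain rule shows that $h$ lands in $K$. In particular $0 = h(0)$ lies in $K$. For $a : V$, the number $h(a)$ is nilpotent, so $\neg\neg(h(a) = 0)$ by Postulate K. Decidability gives $h(a) = 0$. By Postulate J, $h = 0$ in $W$.

On the other hand, define a linear functional $\lambda$ on $\Rb[x,y]$ by
\[
\lambda(x^2y^2) = 5, \qquad \lambda(x^5) = \lambda(y^5) = -2,
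\]
with $\lambda$ zero on all other monomials. It vanishes on $(x,y)^6$. Among the monomial multiples of $h_x = 5x^4 + 2xy^2$, only $xh_x = 5x^5 + 2x^2y^2$ involves these three monomials, and $\lambda(xh_x) = 0$. By symmetry, $\lambda$ also vanishes on the multiples of $h_y$. So $\lambda$ descends to $W$. But $\lambda(h) = 1$, and hence $1 = 0$ in $\Rb$, contradicting Postulate K.
\end{proof}

The axiom that fails in $\Hb$ is $\Rb\flat$: there the set $K$ has only constant paths, yet it receives a nonconstant map from an infinitesimal variety.

\end{document}
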